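\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\tilde\partial}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{Optimal Suppression of Cold Collisional Loss by Collective Cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly an optical cavity can suppress radiative escape when
$N$ colliding pairs of cold atoms share one excitation. The nuclear motion is
quantized and no expansion in $1/N$ is made. No passive cavity, however it is
modulated, brings the loss below $\exp(-CN^{1/4}\ln^{3/2}N)$. This rules out the
exponential suppression predicted semiclassically. We then construct a
three-mode cavity with time-dependent couplings. For a linearized potential and
suitable wave packets it reaches the limit, up to logarithms in the exponent.
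\end{abstract}
\maketitle

Light-assisted collisions limit the density of optically trapped gases and are a
standard probe of long-range interatomic forces~\cite{weiner}. They last about as
long as an excited atom lives, so their outcome depends on how and when the
excitation is radiated. Kim, Santos, and Nussenzveig proposed to exploit this by
coupling $N$ colliding pairs to one cavity mode~\cite{kim}. A shared excitation
then decays at a rate $\Gamma_c$ that exceeds the free-space rate $\Gamma$ by a
term proportional to $N$. Treating the nuclei classically, they found the trap
loss reduced by $e^{-(\Gamma_c-\Gamma)t_c}$, where $t_c$ is the time needed to
gain the escape energy.

That estimate assigns the same trajectory to all pairs. In fact only the excited
pair accelerates, so the motion records which pair it is and spoils the
collective emission. In this Letter we include this effect exactly and optimize
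over all passive cavities, static or not. For the collision model specified
below, the smallest attainable loss probability obeys
\begin{equation}
e^{-CN^{1/4}\ln^{3/2}N}\le{\cal L}_{\min}\le e^{-cN^{1/4}/\ln^2N}
\label{main}
\end{equation}
for large $N$. Here and below, $c$ and $C$ are positive constants independent of
$N$, whose values may change from line to line. The lower bound holds for
general potentials. The upper bound is reached by an explicit protocol.

We first recall the loss process, radiative escape~\cite{weiner,gp}. A pair of
reduced mass $\mu$ is excited near the Condon point $R_C$ and falls inward on the
potential $-C_3/R^3$. Emission returns it to a nearly flat ground-state potential
without changing its relative momentum $p$. The atoms leave a trap of depth $V_0$
if $|p|>p_e$, where $p_e^2/2\mu=2V_0$. To prevent loss, the cavity must remove the
excitation before this momentum is reached.

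The semiclassical theory was extended to a lossless cavity in Ref.~\cite{kim2},
where the loss formula has zeros. Cavities have since been proposed for making
ultracold molecules~\cite{molecules} and for hindering
photochemistry~\cite{galego}. With quantized nuclei, a cavity is known to act as
an optical filter for $N\to\infty$ at fixed collective coupling~\cite{filter},
with corrections given by a $1/N$ series~\cite{cute}. Leakage into dark states
can be reduced by strong coupling~\cite{protect} or by
modulation~\cite{modulation}. To our knowledge, none of this work finds the best
attainable dependence on $N$. Our methods owe most to dynamical decoupling. There,
cancellation to order $k$ at a fixed pulse-spacing limit takes a time proportional
to $k^2$~\cite{uhrig}, bounded controls can reach any order by
concatenation~\cite{dcg}, and lower bounds follow from polynomial
inequalities~\cite{kev}. Here the dark states cannot be addressed at all, and the
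controls act only on light.

We consider $N$ pairs with couplings $0<g_i\le g$ to a cavity mode, and we set
$\hbar=1$. The collective coupling $G=(\sum_ig_i^2)^{1/2}$ is of order $\sqrt N$.
Let $K$ be the sum of the ground-state nuclear Hamiltonians $h$ of all pairs.
Exciting pair $i$ adds the energy $V_i=U(R_i)+\eps_i$, with $h+U$ self-adjoint.
The offsets $\eps_i$ are independent and uniform on $[-\Delta/2,\Delta/2]$. They
represent the spread of initial separations, which gives $\Delta\sim\Gamma$ in
Ref.~\cite{kim}.

Let $\psi_i$ be the wave function of all nuclei when pair $i$ is excited. Let
${\bf a}=(a,a_2,\dots)$ be the nuclear wave functions when the photon is in the
cavity mode or in auxiliary modes. In the rotating-wave and Condon
approximations,
\begin{align}
\dot\psi_i&=-(iK+iV_i+\Gamma/2)\psi_i-g_ia,\nonumber\\
\dot{\bf a}&=[A(t)-iK-\gamma_c/2]\,{\bf a}+{\bf e}_1\sum_ig_i\psi_i ,
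\label{model}
\end{align}
where $\gamma_c$ is the intrinsic linewidth of the modes. The control $A(t)$ is a
matrix on the mode index, containing detunings, mode couplings, and output
couplings. We require passivity, $A+A^\dagger\le0$, and independence of the
unknown $\eps_i$. Otherwise $A$ is arbitrary. It may depend on $N$, and may be
singular at $t=0$ if the equations remain well posed.

As in Ref.~\cite{kim}, the initial state is the bright state,
$\psi_i(0)=(g_i/G)\Phi$ and ${\bf a}(0)=0$, where $\Phi=\phi^{\otimes N}$ and
$\phi$ is the wave packet of one pair. The probability that some pair is still
excited is $S(t)=\sum_i\|\psi_i\|^2$. If $\Lambda_i$ projects on $|p_i|>p_e$, then
emission into free space alone gives
\begin{equation}
{\cal L}\ge\Gamma\int_0^\infty\!dt\sum_i\|\Lambda_i\psi_i(t)\|^2 .
\label{loss}
\end{equation}
Both $S$ and ${\cal L}$ are averaged over the offsets.

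We begin with the limit. Fix $t>0$ and let
$\ell=\|\Lambda e^{-i(h+U)t}\phi\|$ be the escape amplitude of an isolated pair.
Suppose that $\ell>0$. The idea is to give one offset a large imaginary part. That
pair then grows faster than the cavity can react, and analyticity forbids its
amplitude to be too small at real offsets.

Single out pair $i$, fix the other offsets, and let $\eps_i=\eps$ be complex, with
$y=\im\eps-\Gamma/2$. Define
\begin{align}
f&=(G/g_i)\,e^{(iK+iV_i+\Gamma/2)t}\psi_i(t)\nonumber\\
&=\Phi-G\int_0^te^{(iK+iV_i+\Gamma/2)t'}a(t')\,dt' .
\label{f}
\end{align}
It is entire in $\eps$, by the Dyson series. The exponential in the integral has
norm $e^{-yt'}$. Only pair $i$ can have gain, so the whole state has norm at most
$\max(1,e^{yt'})$. Therefore
\begin{equation}
\|f\|\le J\max(1,e^{-yt}),\qquad J=1+Gt .
\label{fbound}
\end{equation}
For $y>0$, let $f_*$ be the supremum of $\|f\|$ over times up to $t$. All the other
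components form a passive system driven by $g_i\psi_i$, so
\[
\|a(t')\|\le1+g_i\!\int_0^{t'}\!\|\psi_i\|\le1+\frac{g_i^2f_*}{Gy}\,e^{yt'} .
\]
Once $G\ge g^2t$, Eq.~(\ref{f}) gives $\|f-\Phi\|\le G(1+f_*)/y$ at all times up to
$t$. At $y=Y\equiv6G/\ell$ this implies $f_*\le7/5$ and $\|f-\Phi\|\le\ell/2$. Thus
$\Lambda_ie^{-i[K+U(R_i)]t}f$ has norm at least $\nu\equiv\ell/2$ at
$\eps_*=i(Y+\Gamma/2)$. Let $\alpha(\eps)$ be its component along the direction it
has at $\eps_*$. Then $\alpha$ is entire, obeys the bound (\ref{fbound}), and
satisfies $|\alpha(\eps_*)|\ge\nu$.

Let $\bar\alpha$ be the rms value of $\alpha$ on $[-\Delta/2,\Delta/2]$. We claim
that these three properties imply
\begin{equation}
\bar\alpha\ge\frac1{2n}\Big(\frac{4\Delta t}{en}\Big)^n
\label{interp}
\end{equation}
for every integer $n\ge n_0(t,\Gamma,\Delta)$ such that
$80tY\ln(J/\nu)<n^2\le(40tY)^2$.

To prove this, put $J'=Je^{\Gamma t/2}$, so that $|\alpha|\le J'e^{t|\eps|}$.
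Cauchy's estimate bounds the $j$th Taylor coefficient by $J'(et/j)^j$. The Taylor
polynomial $q$ of degree $n-1$ therefore differs from $\alpha$ by at most
$2J'(et|\eps|/n)^n$ in the disk $|\eps|\le\varrho\equiv n/20t$. Expand $q$ in
Legendre polynomials and use $|P_j(\zeta)|\le(|\zeta|+\sqrt{1+|\zeta|^2})^j$. For
$\varrho\ge\Delta$, the Schwarz inequality gives
$|q|\le n(5\varrho/\Delta)^n\bar q$ in the disk. Hence, in the disk,
\[
|\alpha|\le n\Big(\frac n{4\Delta t}\Big)^n\bar\alpha
+2J'\Big[n\Big(\frac e8\Big)^n+\Big(\frac e{20}\Big)^n\Big].
\]
If Eq.~(\ref{interp}) failed, this would be at most $Je^{-n}$ for $n\ge n_0$,
because $e^2<8$. For large $n$ the disk contains the segment $\im\eps=\Gamma/2$,
$|\re\eps|\le\varrho/2$. Seen from $\eps_*$, this segment has harmonic measure
$(2/\pi)\arctan(\varrho/2Y)\ge\varrho/4Y$ in the half plane $y>0$, where
$|\alpha|\le J$. Poisson's inequality for the subharmonic function $\ln|\alpha|$
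then gives $\ln\nu\le\ln J-n^2/80tY$. This contradicts the choice of $n$.

We may take $n$ of order $\sqrt{G\ln G}$. For real $\eps$ we have
$\|\Lambda_i\psi_i\|\ge(g_i/G)e^{-\Gamma t/2}|\alpha|$. Summing over $i$ and
averaging over the offsets, we obtain our first result:
{\em for every passive control and all large $G$,}
\begin{equation}
S(t)\ge\sum_i\|\Lambda_i\psi_i(t)\|^2\ge e^{-C\sqrt G\,\ln^{3/2}G}.
\label{lower}
\end{equation}
Since $\ell$ is continuous in $t$, this holds uniformly on a short time interval.
Equation~(\ref{loss}) then gives the left side of Eq.~(\ref{main}).

The zeros of Ref.~\cite{kim2} are thus absent at large $N$. The law of
Ref.~\cite{kim} fails even where its golden rule applies. Indeed, take $\gamma_c$
to be a large fixed multiple of $G$. Then
$\Gamma_c-\Gamma=4G^2/\gamma_c\propto\sqrt N$, and the predicted factor
$e^{-c\sqrt N}$ violates Eq.~(\ref{lower}).

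A static cavity falls far short of the limit, already for frozen nuclei ($K=0$).
In that case we fix the $R_j$, shift frequencies so that $U(R_i)=0$, and take
$\alpha=f$. Denote Laplace transforms by a hat. At $y=Y$, Eq.~(\ref{model}) gives
\[
\frac G{g_i}\hat\psi_i=\frac{u_i}{s-Y+g_i^2{\cal G}},\quad
u_i=\frac1{1+G^2{\cal G}_0\chi_i}=1-G^2\chi_i{\cal G}.
\]
Here $\chi_i=\sum_{j\ne i}(g_j/G)^2/(s+iV_j+\Gamma/2)$, while ${\cal G}_0$ and
${\cal G}={\cal G}_0u_i$ are the cavity propagators without and with the other
pairs. All three are transforms of functions bounded by $1$. Choose
$Y=10(\ln J)/t$. By Rouch\'e's theorem there is one pole in $\re s\ge Y/2$, within
$2g^2/Y$ of $Y$. There $|u_i|\ge(1+4G^2/Y^2)^{-1}$, so the pole contributes at
least $cJ^{-2}$ to $|f|$. On the line $\re s=Y/2$ we may subtract $1/(s-Y)$, whose
contribution vanishes. The rest is integrable, because $\chi_i$ and ${\cal G}$ are
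square integrable, and it contributes $O(G^2e^{-Yt/2})=O(J^{-3})$. So
Eq.~(\ref{interp}) applies with $\nu=cJ^{-2}$ and $n$ of order $\ln G$.
{\em For frozen nuclei, every static passive cavity leaves}
\begin{equation}
S(t)\ge N^{-C\ln\ln N}.
\label{static}
\end{equation}

We now construct a modulated cavity that does much better. Fix the duration $T$,
use units with $G=1$, and put
\[
k=\sqrt{T/800},\quad r=\frac1{8k},\quad b=2r,\quad\delta=\frac r{100}=\frac kT .
\]
Write $\pd=\partial_t+iK+\gamma_c/2$, and let $x=\sum_ig_i\psi_i$ be the bright
amplitude. The cavity mode is coupled to two auxiliary amplitudes by
\begin{align}
\pd a&=x-2a-\Big(1-\frac1{4t}\Big)v+\Big(\frac1{2t}-\frac1{4t^2}\Big)z,\nonumber\\
\pd v&=a-bv-\frac z{4t},\qquad\pd z=v .
\label{protocol}
\end{align}
Eliminating $v$ gives the equivalent form
\begin{equation}
x=Q(\pd)z,\qquad a=(\pd^2+b\pd)z+\frac z{4t},
\label{zform}
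\end{equation}
where $Q(s)=s^3+(2+b)s^2+(1+2b)s$ and $z=\pd z=\pd^2z=0$ at $t=0$. The impulse
response of $z$ vanishes quadratically. Thus $a$ depends on $x$ through a locally
bounded Volterra kernel, and the problem is well posed.

To show that this control is passive, we exhibit a storage
function~\cite{willems}. Let
\begin{gather*}
E=\|a\|^2+c_1\|v\|^2+2c_2\re\la v,z\ra+c_3\|z\|^2,\\
c_1=1+\frac5{4t},\quad c_2=\frac1{4t^2},\quad
c_3=\frac{c_1}{4t}+\frac b{4t^2}+\frac1{2t^3}.
\end{gather*}
This form is positive since $c_1c_3>c_2^2$. It tends to zero as $t\to0$, since
$a=O(t)$, $v=O(t^2)$, and $z=O(t^3)$. Differentiating with Eq.~(\ref{protocol})
gives
\begin{align}
\dot E={}&2\re\la a,x\ra-\gamma_cE
-\tfrac34\|2a-v/t\|^2-\tfrac14\|2a-z/t\|^2\nonumber\\
&-2bc_1\|v\|^2-\Big(\frac{3+2b}{4t^3}+\frac3{2t^4}\Big)\|z\|^2 .
\label{passive}
\end{align}
Define $(a_2,a_3)$ by applying the square root of the matrix
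$\left(\begin{smallmatrix}c_1&c_2\\c_2&c_3\end{smallmatrix}\right)$ to $(v,z)$.
Then $E=\|{\bf a}\|^2$, and Eq.~(\ref{protocol}) takes the form (\ref{model}) with
a $3\times3$ matrix $A(t)$. Equation~(\ref{passive}) states that
$A+A^\dagger\le0$. The atom--field couplings are never changed, and $A$ does not
depend on the potentials.

We first solve these equations with bounded operators in place of the nuclear
Hamiltonians. Let $a$, $x$, and $z$ take values in a Banach space ${\cal X}$, and
give $\psi=(\psi_i)$ the norm $(\sum_i\|\psi_i\|^2)^{1/2}$. Define $Bw=(g_iw)_i$
and $B^\dagger\psi=x$. Both maps are contractions and $B^\dagger B=1$. Replace
$\pd$ by $\partial_t+{\cal D}$, and supplement Eq.~(\ref{zform}) with
\begin{equation}
\pd\psi=-i{\cal V}\psi-Ba,\qquad\psi(0)=Bw_0,\quad\|w_0\|=1.
\label{abstract}
\end{equation}
The operators ${\cal D}$ and ${\cal V}$ need not commute or be Hermitian.
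{\em There are absolute constants $\eta,k_0,C$ such that, if $k\ge k_0$ and
$\rho\equiv\|{\cal D}\|+\|{\cal V}\|\le\eta\delta$, then for $0<t\le T$}
\begin{equation}
\|\psi\|+\|z\|+\|\pd z\|+\|\pd^2z\|\le k^Ce^{-\delta t}.
\label{lemma}
\end{equation}

The proof uses the Laplace method, as in the Demkov--Osherov model~\cite{do}. All
its constants are absolute. The solution grows at most exponentially, so its
transform exists for large $\re s$. Put $\sigma=s+{\cal D}$ and
$\chi=B^\dagger(\sigma+i{\cal V})^{-1}B$. Equation~(\ref{abstract}) gives
$\hat\psi=(\sigma+i{\cal V})^{-1}B(w_0-\hat a)$, and so
$w_0-\hat a=\chi^{-1}Q(\sigma)\hat z$. Define
$W=w_0-\frac14\int_s^\infty\hat z$. The second of Eqs.~(\ref{zform}) then reads
$W=P\hat z$, where $P=\chi^{-1}Q(\sigma)+\sigma^2+b\sigma$. Consequently
\begin{gather}
\frac{dW}{ds}=\tfrac14P^{-1}W,\qquad W(\infty)=w_0,\label{ode}\\
\hat\psi=(\sigma+i{\cal V})^{-1}B\,[1-(\sigma^2+b\sigma)P^{-1}]\,W.\label{psihat}
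\end{gather}

Consider the simply connected region $\Omega$ given by $\re s\ge-\delta$ and
$|s|\ge\sqrt2\,\delta$. There a Neumann series gives $\chi^{-1}=s+O(\rho)$. Hence
\begin{align*}
P={}&s(s+r)(s^2+2s+2)+rs^2(s+2)\\
&+O\big(\rho(|s|+r)(1+|s|)^2\big).
\end{align*}
In $\Omega$, the first term has modulus comparable to $|s|(|s|+r)(1+|s|)^2$. The
other two have relative sizes $O(\min(r,|s|))$ and $O(\rho/|s|)$. So $P$ is
invertible for large $k$ and small $\eta$, and Eq.~(\ref{ode}) continues $W$
analytically through $\Omega$. Using $kr=1/8$,
\begin{align*}
\Big\|\frac{P^{-1}}4-\frac{kr}{s(s+r)}\Big\|\le{}&\frac{C\rho}{|s|^2(|s|+r)}\\
&+\frac C{(|s|+r)(1+|s|)} .
\end{align*}
The subtracted term is the logarithmic derivative of $[s/(s+r)]^k$. Join $s$ to
infinity radially if $\re s\ge0$, and vertically otherwise. On these paths
$|ds|\le\sqrt2\,d|s|$, so Gronwall's inequality gives
\begin{equation}
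\|W\|\le k^C\Big|\frac s{s+r}\Big|^k\exp\frac{C\rho}{|s|(|s|+r)} .
\label{W}
\end{equation}
The $k$th power is the mechanism of the suppression. The field that drives the
pairs is deprived of its low frequencies, which are the ones that feed the dark
states.

We invert the transform along the boundary of $\Omega$. On its two vertical parts,
$|s/(s+r)|^2=1-0.98\,r^2/|s+r|^2$. The $k$th power in Eq.~(\ref{W}) is then at
most $\exp[-r/20(|s|+r)^2]$. Since $|s|+r\le72|s|$, this cancels the last factor
when $\eta$ is small, and $\|W\|\le k^C$. On the circular part,
$|s/(s+r)|<e^{-4}$, and the last factor is at most $e^k$ for small $\eta$. Thus
$\|W\|\le k^Ce^{-3k}$ there, while $|e^{st}|\le e^{\sqrt2k}$.

It remains to bound the integrands. Equation~(\ref{psihat}) gives
$\|\hat\psi\|\le C\|W\|/|s|$. For $|s|\ge1$ we have $W=w_0+O(|s|^{-3})$ and
$\hat\psi=Bw_0/s+O(|s|^{-2})$, and the $1/s$ tail yields a Dirichlet integral
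bounded by $Ce^{-\delta t}$. For $j=0,1,2$, the transform $\sigma^jP^{-1}W$ of
$\pd^jz$ is bounded by $Ck^2\|W\|/(1+|s|)^2$. The vertical parts therefore
contribute at most $k^Ce^{-\delta t}$, and the arc at most
$k^Ce^{-k}\le k^Ce^{-\delta t}$. This proves Eq.~(\ref{lemma}).

The true operator $K$ is extensive, and $V_i$ may be unbounded. To apply
Eq.~(\ref{lemma}), define $V_i^{(0)}=V_i$ and $V_i^{(j+1)}=i[K,V_i^{(j)}]$ on a
common invariant domain. Call a product $w$ of $n$ such operators a word of length
$n$, and let $|w|$ be the sum of its superscripts. Put $\Phi(t)=e^{-iKt}\Phi$. We
assume that, for $0\le t\le T$ and all offsets,
\begin{equation}
\|w\,\Phi(t)\|\le m_n^n\,\lambda^{|w|},
\label{hyp}
\end{equation}
with a frequency $\lambda$ and a nondecreasing sequence of frequencies $m_n$, both
independent of $N$. Our second result, with $G$ restored, is the following.
{\em Let $k=\sqrt{GT/800}\ge k_0$, and let $M\le k$ be a positive integer such
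that}
\begin{equation}
(e\,m_{M+1}+\lambda M+\Gamma+\gamma_c)\,T\le\eta k .
\label{cond}
\end{equation}
{\em Then the control (\ref{protocol}) leaves, for all offsets,}
\begin{equation}
S(T)+\|{\bf a}(T)\|^2\le k^Ce^{-2M}.
\label{upper}
\end{equation}

To see this, put $m=m_{M+1}$. Let ${\cal X}$ be the space of formal sums of words
of length $n\le M$, with the $\ell^1$ norm in which a word has weight
$(em)^n\lambda^{|w|}$. Let $w_0$ be the empty word. By Eq.~(\ref{hyp}), the map
$w\mapsto w\Phi(t)$ is a contraction from ${\cal X}$ into the nuclear Hilbert
space. Set ${\cal D}=i[K,\cdot\,]+\gamma_c/2$. The commutator raises one
superscript at a time, so its norm is at most $M\lambda$. Let ${\cal V}$ multiply
the $i$th component on the left by $V_i-i(\Gamma-\gamma_c)/2$ and discard words of
length $M+1$. Its norm is at most $em+(\Gamma+\gamma_c)/2$. Condition (\ref{cond})
thus ensures $\rho\le\eta\delta$, and Eq.~(\ref{lemma}) holds.

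Now apply this formal solution to $\Phi(t)$. Because
$(\partial_t+iK+\gamma_c/2)[w\Phi(t)]=(\dot w+{\cal D}w)\Phi(t)$, the result solves
the physical equations, apart from the discarded words in the equation for $\psi$.
By Eq.~(\ref{hyp}), their norm is at most $me^{-M}\|\psi\|\le me^{-M}k^C$. The
physical evolution is a contraction, by Eq.~(\ref{passive}). So the error at time
$T$ is at most $mTk^Ce^{-M}\le\eta k^{C+1}e^{-M}$. The approximate state itself has
norm at most $k^Ce^{-k}$ at time $T$, since the $c_j$ are bounded for $Gt\ge1$.
This proves Eq.~(\ref{upper}).

Assumption (\ref{hyp}) holds with constant $m_n$ for any potentials restricted to
finitely many nuclear levels, because $\|V_i^{(j)}\|\le(2\|h\|)^j\|V_i\|$. For the
collision we take $h=p^2/2\mu$ and linearize the potential at the Condon point,
$U=F(R-R_C)$. Then $V_i^{(1)}=Fp_i/\mu$, and the higher commutators vanish.
Transported back to $t=0$, each factor of a word is a combination of $1$, $p_i$,
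and $\partial/\partial p_i$ with bounded coefficients. For a Gaussian $\phi$, the
ladder operators give $m_n=C\sqrt n$. In both cases $M$ can be a fixed fraction of
$k$, and
\begin{equation}
S(T)\le e^{-cN^{1/4}} .
\label{gauss}
\end{equation}
This matches Eq.~(\ref{lower}) up to the logarithm. It also holds for frozen
nuclei, where Eq.~(\ref{static}) shows that no static cavity can match it.

A Gaussian packet has a tail that starts above the escape momentum. For the loss
itself we therefore take $\phi$ supported in $|p|\le p_0<p_e$, with
$\|\partial_p^j\phi\|\le[Cj\ln^2(j+2)]^j$. An infinite convolution of boxes with
widths proportional to $1/[j\ln^2(j+2)]$ is such a function~\cite{hormander}. In a
word of length $n$, each derivative acts either on $\phi$ or on one of at most $n$
factors of $p$. Leibniz's rule then gives Eq.~(\ref{hyp}) with
$m_n=Cn\ln^2(n+2)$, so we may take $M\approx ck/\ln^2k$.

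Choose $T<(p_e-p_0)/F$. The potential shifts a momentum at the rate $F$ only while
that pair is excited, and no other term in Eq.~(\ref{model}) changes it. Hence no
pair reaches $p_e$ before $T$, and any later loss requires the excitation to be
present at $T$. Equation~(\ref{upper}) now gives the right side of
Eq.~(\ref{main}). The left side applies to the same model, since $\ell=1$ for
$t>(p_e+p_0)/F$.

These are asymptotic results, and we have not optimized the constants. For the
rubidium parameters of Ref.~\cite{kim}, $N=45$ and $\Gamma_c\approx4.3\,\Gamma$
correspond to $G/2\pi\approx44$~MHz and $Gt_c\approx6$. Our construction needs
$GT\gg800$. We thus neither confirm nor exclude the factor $3\times10^{-3}$ quoted
for that sample. The protocol tolerates any fixed linewidth $\gamma_c$, but some of
its rates diverge at $t=0$, and we have not analyzed a finite switching speed. The
model leaves out unpaired atoms, hyperfine structure, recoil, and the excitation
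step. It remains open to close the logarithmic gap in Eq.~(\ref{main}), to extend
its upper bound to the full $R^{-3}$ potential, and to extend Eq.~(\ref{static})
to moving nuclei.

In summary, collective emission can suppress radiative escape faster than any
power of $N$ even when the nuclear motion identifies the excited pair. Three
modulated modes suffice, and no passive cavity improves on the resulting law,
${\cal L}_{\min}=\exp(-N^{1/4+o(1)})$.

\end{document}
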